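\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Mtheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\Hod}{H_{\mathrm{Hod}}}
\newcommand{\NE}{\mathsf{NE}}
\newcommand{\Eu}{\mathsf{Eu}}
\newcommand{\B}{\mathsf B}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Nonrationality without minimal models]
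{On the nonrationality of some complete intersections, without minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brockhof, Galindo, Katzarkov and Martins proved that smooth quartic fivefolds,
smooth quartic double fivefolds and smooth $(2,3)$ complete intersections in
$\PP^5$ are never rational. We give a simpler proof of these three theorems.
The known argument for the fivefolds applies the three-dimensional minimal model
program to the centers of a weak factorization. We replace that step by a few
lines of linear algebra on the components of an effective canonical divisor,
which work in every dimension. The proof uses no non-Archimedean geometry and no
computer calculation.
\end{abstract}

\maketitle

\section{Introduction}

Katzarkov--Kontsevich--Pantev--Yu \cite{KKPY} showed that quantum multiplication
cuts the cohomology of a smooth projective variety into pieces, called Hodge
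atoms, which can obstruct rationality. Their method rests on Iritani's
description of the quantum cohomology of a blowup \cite{Iri23,Iri26}. The later
work closest to this paper is the following.

\begin{itemize}
\item[1)] In \cite[Theorems 5.6 and 5.8]{CKK}, Cavenaghi--Katzarkov--Kontsevich
prove that an atom of a threefold which carries a holomorphic three-form has at
least four independent Hodge classes. They deduce a nonrationality criterion for
fivefolds and apply it to $(2,3)$ complete intersections in $\PP^7$. Their proof
passes to a terminal minimal model of the threefold and uses symplectic
transversality on a log resolution of that model.

\item[2)] In \cite[Lemmas 5.4--5.5]{Cai} and \cite[Lemma 3.9]{CCKKM}, powers of
the Euler vector field are used to show that eigenvalues of small quantum
multiplication do not split in the big quantum product. The mechanism appears
earlier in \cite{DH}.

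\item[3)] In \cite{BGKM}, Brockhof--Galindo--Katzarkov--Martins compute small
quantum products with torus localization software. Combining the output with
1) and 2), they obtain the three theorems below.
\end{itemize}

\begin{Mtheorem}[= Theorem~\ref{thm:23}]\label{M1}
No smooth complete intersection of type $(2,3)$ in $\PP^5$ is rational.
\end{Mtheorem}

\begin{Mtheorem}[= Theorem~\ref{thm:double}]\label{M2}
No smooth quartic double fivefold is rational.
\end{Mtheorem}

\begin{Mtheorem}[= Theorem~\ref{thm:quartic}]\label{M3}
No smooth quartic hypersurface in $\PP^6$ is rational.
\end{Mtheorem}

Our goal is a simpler proof of these theorems. The main point is that the
threefold bound in 1) needs no minimal model. Let $Z$ be a smooth threefold with
a nonzero holomorphic three-form, and let $A$ be ample. Among all expressions
\[
K_Z\equiv a_0A+a_1D_1+\dots+a_sD_s,\qquad a_i\geq0,\quad D_i\text{ prime divisors},
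\]
take one with $s$ minimal. Then the $D_i$ cannot span the N\'eron--Severi space,
so some curve class $\gamma\neq0$ is orthogonal to all of them. A dimension count
on $Z$ itself shows that multiplication by $\gamma$ has no quantum corrections,
and the same holds for the point class. These two classes therefore lie in the
factor of quantum cohomology that carries the three-form. They span an isotropic
plane for a nondegenerate form, so the factor has at least four Hodge classes.

This choice of $\gamma$ is the new ingredient. It removes the existence and
termination of threefold flips, and all singular models, from the proof. It also
extends the criterion of \cite{CKK} to every dimension $n\geq5$
(Theorem~\ref{thm:criterion}). The statement of the threefold bound, and the idea
of proving the vanishing by symplectic transversality, belong to \cite{CKK}.

The rest of the argument can also be made lighter.
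\begin{itemize}
\item In place of atoms we use the local factors of one finite-dimensional
algebra, which we call blocks. The strategy is that of \cite{KKPY}, but analytic
bases, $F$-bundles and spectral covers are not needed. For other formal versions
of the theory, see \cite{Gue,Cai,CHL}.
\item For the fivefolds we need only an upper bound on the size of all blocks. As
in \cite{KKPY,CKK}, such a bound follows by specialization. So we use no
non-splitting statement there, and we need not locate the middle cohomology. For
Theorem~\ref{M1} we prove the required case of 2) by a trace computation.
\item In each example, a single relation given by the mirror theorem replaces the
computed matrix.
\end{itemize}

We assume no result from \cite{BGKM,CKK,CCKKM,KKPY}. Beyond textbook material, we
quote weak factorization, Iritani's theorem, the basic properties of
pseudoholomorphic spheres and their invariants, and the mirror theorem. Each is
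stated where it is used. The first three also underlie the earlier proof.

\subsection*{Organization of the paper}
Section~\ref{sec:qh} defines blocks and follows them through a blowup.
Section~\ref{sec:gw} constructs $\gamma$ and proves the vanishing of
Gromov--Witten invariants. Section~\ref{sec:obs} derives the obstructions to
rationality, and Section~\ref{sec:ex} applies them.

\section{Quantum cohomology}\label{sec:qh}

The varieties $X$, $Y$, $Z$ are always smooth, connected and projective over
$\C$. Cohomology has complex coefficients unless otherwise indicated, and all
Gromov--Witten invariants have genus zero.

\subsection{Blocks}
Put $H^{[k]}(Y)=\bigoplus_{p-q=k}H^{p,q}(Y)$, and let $\Hod(Y)$ be the complex
span of the rational Hodge classes. By the Lefschetz decomposition and the
Hodge--Riemann relations, the Poincar\'e pairing $(\,,\,)$ is nondegenerate on
$\Hod(Y)$. Choose a basis $\phi_1,\dots,\phi_N$ of $\Hod(Y)$ with
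$\phi_i\in H^{2p_i}(Y)$, and write $\tau=\sum t_i\phi_i$.

Let $\NE(Y)$ be the monoid of numerical classes of effective integral
one-cycles. It has finitely many elements of bounded degree. For
$\beta\in\NE(Y)$, let $\tau\cdot\beta$ be the pairing of $\beta$ with the
degree-two part of $\tau$. The series
\begin{equation}\label{eq:R}
\sum_{\beta\in\NE(Y)}Q^\beta\exp(\tau\cdot\beta)\,f_\beta(\tau),
\qquad f_\beta\in\C[t_1,\dots,t_N],
\end{equation}
form a subring $R_Y$ of the integral domain $\C[[Q,t]]$. The quantum product on
$H^*(Y)\otimes R_Y$ is defined by
\[
(a\star b,c)=\sum_{\beta\in\NE(Y)}\sum_{\ell\geq0}\frac{Q^\beta}{\ell!}
\langle a,b,c,\underbrace{\tau,\dots,\tau}_{\ell}\rangle_\beta .
\]
The right side lies in $R_Y$ by the unit, divisor and dimension axioms. The terms
with $\beta=0$ give the cup product, and setting $t=0$ gives the \emph{small}
quantum product.

The product $\star$ is associative and supercommutative with unit $1$, and
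$(a\star b,c)=(a,b\star c)$. Since virtual classes are algebraic,
$\Hod(Y)\otimes R_Y$ is a subring and each $H^{[k]}(Y)\otimes R_Y$ is a module
over it; see \cite[Lemma 7]{Iri26}. Let $\Bbbk_Y$ be an algebraic closure of the
fraction field of $R_Y$. Then
\[
\cA_Y=(\Hod(Y)\otimes\Bbbk_Y,\star)
\]
is a finite-dimensional commutative algebra. It is the product of the local
algebras $e\star\cA_Y$, where $e$ runs over its primitive idempotents.

\begin{definition}
A \emph{block} of $Y$ is a primitive idempotent $e\in\cA_Y$. Its \emph{type} is
the collection of numbers
\[
\rho(e)=\dim e\star\cA_Y,\qquad
\nu_k(e)=\dim e\star\bigl(H^{[k]}(Y)\otimes\Bbbk_Y\bigr)\quad(k\in\Z).
\]
We write $\B(Y)$ for the multiset of the types of all blocks of $Y$.
\end{definition}

The blocks sum to $1$, so $\sum_e\nu_k(e)=\dim H^{[k]}(Y)$. Extending scalars to
a larger algebraically closed field changes neither the blocks nor their types.

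\subsection{Blowups}
Let $\pi\colon\widetilde Y\to Y$ be the blowup along
$\iota\colon Z\hookrightarrow Y$, of codimension $r\geq2$, with exceptional
divisor $D$. Put $Y_0=Y$ and $Y_1=\dots=Y_{r-1}=Z$. Let
\[
L=\C((\fq^{1/(r-1)})),\qquad S=L[[Q,\tilde t\,]],
\]
where $Q$ is the Novikov variable of $Y$ and $\tilde t$ denotes the coordinates
on $\Hod(\widetilde Y)$. The Novikov monomials of $\widetilde Y$ and of $Z$ are
sent to the domain $S$ by
\begin{equation}\label{eq:nov}
Q_{\widetilde Y}^\beta\mapsto Q^{\pi_*\beta}\fq^{-D\cdot\beta},\qquad
Q_Z^\beta\mapsto Q^{\iota_*\beta}\fq^{-c_1(N_{Z/Y})\cdot\beta/(r-1)}.
\end{equation}

\begin{theorem}[Iritani]\label{thm:iritani}
There are elements $\sigma_j\in\Hod(Y_j)\otimes S$, for $0\leq j\leq r-1$, such
that:
\begin{enumerate}
\item[(a)] the degree-two part of $\sigma_j^\circ=\sigma_j|_{Q=\tilde t=0}$ has
coefficients in $\C$;
\item[(b)] the Jacobian matrix of $(\sigma_0,\dots,\sigma_{r-1})$ with respect to
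$\tilde t$ is invertible over $S$;
\item[(c)] after the substitutions \eqref{eq:nov}, there is an isomorphism of
$S$-algebras
\[
\bigl(H^*(\widetilde Y)\otimes S,\star\bigr)\cong
\prod_{j=0}^{r-1}\bigl(H^*(Y_j)\otimes S,\star|_{\tau=\sigma_j}\bigr)
\]
which identifies the parts $\Hod$, and the parts $H^{[k]}$, of the two sides.
\end{enumerate}
\end{theorem}

This is \cite[Corollary 1.2 and Theorem 5.18]{Iri23}, restricted to Hodge
parameters by means of \cite[Proposition 8 and Corollary 11]{Iri26}. The
isomorphism in (c) is the differential of Iritani's change of variables, which is
equivariant for the Hodge group. His series have coefficients in
$\C[\fq^{\pm1/(r-1)}]$ by \cite[Remark 1.3]{Iri23}, so they lie in $S$.

\begin{proposition}\label{prop:blowup}
We have $\B(\widetilde Y)=\B(Y)+(r-1)\,\B(Z)$.
\end{proposition}

\begin{proof}
It suffices to show that the substitutions in (c) define injective homomorphisms
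$R_{\widetilde Y}\to S$ and $R_{Y_j}\to S$. Indeed, they then extend to
embeddings of $\Bbbk_{\widetilde Y}$ and $\Bbbk_{Y_j}$ into an algebraic closure
of the fraction field of $S$. All types can be computed over that field, and the
primitive idempotents of a product are those of its factors.

A class $\beta\in\NE(\widetilde Y)$ is determined by $\pi_*\beta$ and
$D\cdot\beta$. For fixed $\pi_*\beta$ the number $-D\cdot\beta$ is bounded below,
because $\pi^*A-D$ is ample for a sufficiently ample $A$ on $Y$. Hence
$R_{\widetilde Y}\to S$ is well defined and injective.

The map $R_{Y_j}\to S$ is well defined by (a), since only finitely many
$\beta\in\NE(Y_j)$ have bounded $A$-degree. Take a nonzero series \eqref{eq:R} in
$R_{Y_j}$, and choose $\beta_0$ of least $A$-degree with $f_{\beta_0}\neq0$. Put
$x=\sigma_j|_{Q=0}-\sigma_j^\circ$, and read $\iota$ as the identity if $j=0$.
The coefficient of $Q^{\iota_*\beta_0}$ in the image of the series is a finite
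sum
\[
\sum_{\iota_*\beta=\iota_*\beta_0}c_\beta\exp(x\cdot\beta)\,
f_\beta(\sigma_j^\circ+x),\qquad c_\beta\in L^\times .
\]
By (b), the components of $x$ are part of a coordinate system of
$L[[\tilde t\,]]$. The linear forms $x\cdot\beta$ are pairwise distinct, and
exponentials of distinct linear forms are linearly independent over the
polynomial ring. So the sum is nonzero.
\end{proof}

\section{Gromov--Witten invariants via the canonical divisor}\label{sec:gw}

In this section $Z$ has dimension $m\geq3$ and $H^{m,0}(Z)\neq0$. We fix an ample
divisor $A$ on $Z$ and write $\pt$ for the class of a point.

\subsection{A curve class}

\begin{lemma}\label{lem:gamma}
There are prime divisors $D_1,\dots,D_s$, with $s\geq0$, and rational numbers
$a_0,\dots,a_s\geq0$ such that
\begin{equation}\label{eq:K}
K_Z=a_0A+a_1D_1+\dots+a_sD_s\quad\text{in }H^2(Z,\Q),
\end{equation}
and such that some nonzero Hodge class $\gamma\in H^{2m-2}(Z,\Q)$ satisfies
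$(\gamma,D_i)=0$ for all $i$.
\end{lemma}

\begin{proof}
The divisor of a nonzero holomorphic $m$-form gives an expression \eqref{eq:K}
with $a_0=0$. Choose an expression \eqref{eq:K} with $s$ minimal. Suppose that
$A=\sum b_iD_i$ in $H^2(Z,\Q)$. Intersecting with $A^{m-1}$ shows that some $b_i$
is positive. As in the proof of Carath\'eodory's theorem, put
$\varepsilon=\min\{a_i/b_i: b_i>0\}$. Then
\[
K_Z=(a_0+\varepsilon)A+\sum_{i=1}^s(a_i-\varepsilon b_i)D_i
\]
has nonnegative coefficients, and one of the $D_i$ has disappeared. This
contradicts minimality. So the $D_i$ do not span the Hodge classes of degree two,
and $\gamma$ exists because the pairing on Hodge classes is nondegenerate.
\end{proof}

\subsection{The vanishing}
Give $Z$ a K\"ahler form in the class $A$. We use two standard facts about almost
complex structures $J$ compatible with this form.

\begin{enumerate}
\item[(S1)] Every nonconstant $J$-holomorphic sphere covers a simple one. Given
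an open set $U\subset Z$, there is a $J$ equal to the complex structure of $Z$
outside $U$ with the following property. For every $B\in H_2(Z,\Z)$, the
unparametrized simple $J$-spheres of class $B$ that meet $U$ form a manifold of
real dimension $2(m-3)-2K_Z\cdot B$. See
\cite[Proposition 2.5.1, \S3.1 and Remark 3.2.3]{MS}.

\item[(S2)] The algebraic Gromov--Witten invariants equal the symplectic ones,
which may be computed with any $J$ \cite{LT98,LT99,Sie}. In particular,
$\langle a,\dots\rangle_\beta=0$ if, for some $J$, a cycle Poincar\'e dual to $a$
is disjoint from the images of all genus-zero stable $J$-holomorphic maps of
class $\beta$.
\end{enumerate}

\begin{lemma}\label{lem:vanish}
Let $a$ be a class in $H^{m,0}(Z)$, the class $\pt$, or the class $\gamma$ of
Lemma~\ref{lem:gamma}. Then every invariant $\langle a,\dots\rangle_\beta$ with
$\beta\neq0$ vanishes. Consequently $b\star a=b\cup a$ for all $b\in\cA_Z$.
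\end{lemma}

\begin{proof}
Let $\omega\neq0$ be a holomorphic $m$-form. An $\ell$-point invariant is a
linear combination of integrals over subvarieties $V\subset Z^\ell$ contained in
the image of the evaluation map. As $\beta\neq0$, every point of the first
projection of $V$ lies on a rational curve. A variety with $H^{m,0}\neq0$ is not
uniruled \cite[IV.1.11]{Kol}, so this projection has dimension less than $m$.
Hence $\omega$ and $\omega\wedge\overline\omega$ pull back to zero on the smooth
locus of $V$. The second form represents a nonzero multiple of $\pt$. This
settles the first two cases.

Now put $F=D_1\cup\dots\cup D_s$. The classes $[D_i]$ span $H_{2m-2}(F,\Q)$, so
$\gamma|_F=0$. Thus $\gamma$ comes from
\[
H^{2m-2}(Z,F;\Q)\cong H_2(Z\setminus F,\Q).
\]
A nonzero multiple of $\gamma$ is therefore Poincar\'e dual to a smooth map
$g\colon\Gamma\to Z\setminus F$, where $\Gamma$ is a closed oriented real
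surface. Choose an open set $U\supset g(\Gamma)$ whose closure is disjoint from
$F$, and take $J$ as in (S1).

Let $u\colon\PP^1\to Z$ be a simple $J$-sphere of class $B$ that meets $U$. Its
area $A\cdot B$ is positive. Near $D_i$ the structure $J$ is the original one, so
$u^{-1}(D_i)$ is an analytic subset of $\PP^1$. It is a proper subset because $u$
meets $U$. Hence it is finite, and each of its points contributes positively to
$D_i\cdot B$. So $D_i\cdot B\geq0$, and \eqref{eq:K} gives $K_Z\cdot B\geq0$.

By (S1), these spheres move in families of real dimension at most $2m-6$. Their
union is thus covered by countably many smooth images of manifolds of dimension
at most $2m-4$. Since $2+(2m-4)<2m$, a generic small perturbation of $g$ inside
$U$ misses this union. Then $g(\Gamma)$ meets no nonconstant $J$-sphere. The
image of a nonconstant genus-zero stable map is a union of such spheres, so (S2)
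gives the vanishing.
\end{proof}

\section{Obstructions to rationality}\label{sec:obs}

\subsection{Blocks of rational varieties}
The following is the analog for blocks of \cite[Proposition 5.30]{KKPY}.

\begin{proposition}\label{prop:rational}
If $X$ is rational of dimension $n$, then every type in $\B(X)$ occurs in
$\B(\PP^n)$ or in $\B(Z)$ for some $Z$ of dimension at most $n-2$.
\end{proposition}

\begin{proof}
By weak factorization \cite[Theorem 0.1.1]{AKMW}, one passes from $\PP^n$ to $X$
through smooth projective varieties by blowups and blowdowns with smooth
connected centers of codimension at least two. By
Proposition~\ref{prop:blowup}, a blowup adds only types of its center, and a
blowdown adds none.
\end{proof}

\subsection{A criterion in dimension at least five}
For $m=3$ and $n=5$, the next two statements are the versions for blocks of
\cite[Theorems 5.6 and 5.8]{CKK}.

\begin{proposition}\label{prop:four}
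Let $Z$ have dimension $m\geq3$. Every block $e$ of $Z$ with $\nu_m(e)>0$
satisfies $\rho(e)\geq4$.
\end{proposition}

\begin{proof}
We have $H^{m,0}(Z)=H^{[m]}(Z)\neq0$, so Section~\ref{sec:gw} applies. Let
$e_0\in\Bbbk_Z$ be the component of $e$ in degree zero. By
Lemma~\ref{lem:vanish}, $e\star\omega=e\cup\omega=e_0\omega$ for all
$\omega\in H^{m,0}(Z)$. Hence $e_0\neq0$. The same lemma gives
\[
e\star\pt=e_0\,\pt,\qquad e\star\gamma\in e_0\gamma+\Bbbk_Z\,\pt .
\]
So $\pt$ and $\gamma$ lie in $e\star\cA_Z$. They span a totally isotropic plane,
because $2(2m-2)>2m$. The decomposition
$\cA_Z=e\star\cA_Z\oplus(1-e)\star\cA_Z$ is orthogonal, so the pairing is
nondegenerate on $e\star\cA_Z$. A nondegenerate space containing a totally
isotropic plane has dimension at least four.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $X$ have dimension $n\geq5$. If some block $e$ of $X$ has $\rho(e)\leq3$ and
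$\nu_{n-2}(e)>0$, then $X$ is not rational. In particular, $X$ is not rational if
$h^{n-1,1}(X)\neq0$ and all its blocks have $\rho\leq3$.
\end{theorem}

\begin{proof}
The space $H^{[n-2]}$ vanishes for $\PP^n$ and for varieties of dimension less
than $n-2$, so the type of $e$ does not occur on them. By
Proposition~\ref{prop:four}, it does not occur in dimension $n-2$ either. Now
apply Proposition~\ref{prop:rational}. The last assertion follows from
$\sum_e\nu_{n-2}(e)\geq h^{n-1,1}(X)$.
\end{proof}

\subsection{Passing from the small to the big product}
We bound $\rho$ from above and from below in terms of the small product. The
lower bound is needed only for Theorem~\ref{M1}.

For $m\leq N=\dim\Hod(Y)$, let $\fa_m$ be the set of symmetric polynomials in
$\C[\lambda_1,\dots,\lambda_N]$ that vanish on the subspace
$\lambda_1=\dots=\lambda_m$. For an $N\times N$ matrix $\kappa$ over a domain
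containing $\C$ and a symmetric polynomial $f$, let $f(\kappa)$ be the value of
$f$ at the eigenvalues of $\kappa$. It is a polynomial in the entries of
$\kappa$. The quotient map by the symmetric group is finite, hence closed, so
\begin{equation}\label{eq:mult}
\kappa\text{ has an eigenvalue of multiplicity}\geq m
\iff f(\kappa)=0\text{ for all }f\in\fa_m .
\end{equation}
Here and below, multiplicities are algebraic.

\begin{lemma}\label{lem:upper}
Let $h\in\Hod(Y)$. If $Y$ has a block $e$ with $\rho(e)\geq m$, then small
quantum multiplication by $h$ on $\Hod(Y)$ has an eigenvalue of multiplicity at
least $m$.
\end{lemma}

\begin{proof}
The operator $h\star$ has a single eigenvalue on the local algebra
$e\star\cA_Y$. So its matrix on $\cA_Y$ satisfies the equations \eqref{eq:mult}
in $R_Y$. Set $t=0$ in these equations.
\end{proof}

For the hyperplane class of $\PP^n$ the characteristic polynomial is
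$x^{n+1}-q$, where $q$ is the Novikov variable of a line. Hence all blocks of
$\PP^n$ have $\rho=1$.

The next lemma is a weak form of the non-splitting results of
\cite{DH,Cai,CCKKM}, and it uses the same vector fields.

\begin{lemma}\label{lem:lower}
Let $L$ be the fraction field of $\C[[Q]]$. Suppose that the small quantum powers
of $c_1(TY)$ span $\Hod(Y)\otimes L$, and that small quantum multiplication by
$c_1(TY)$ on this space has an eigenvalue of multiplicity $m$. Then $Y$ has a
block with $\rho\geq m$.
\end{lemma}

\begin{proof}
We work over $L[[t]]\supset R_Y$. For $v=\sum v_i\phi_i$ in
$\Hod(Y)\otimes L[[t]]$, let $C_v$ be the operator $v\star$ on this module, and
let $\partial_v=\sum v_i\,\partial/\partial t_i$. Put
\[
\Eu=c_1(TY)+\sum_i(1-p_i)t_i\phi_i,\qquad \kappa=C_{\Eu},\qquad
\mu(\phi_i)=p_i\phi_i .
\]
The powers $\Eu^{\star j}$ with $0\leq j<N$ form a basis of the module, since
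they do so at $t=0$.

The symmetry of the invariants gives
$\partial_{\phi_i}C_{\phi_k}=\partial_{\phi_k}C_{\phi_i}$. The dimension and
divisor axioms give $\partial_{\Eu}C_{\phi_i}=p_iC_{\phi_i}+[C_{\phi_i},\mu]$.
Therefore
\[
\partial_{\phi_i}\kappa=(1-p_i)C_{\phi_i}+\partial_{\Eu}C_{\phi_i}
=C_{\phi_i}+[C_{\phi_i},\mu].
\]
By linearity, the derivation $\delta_j=\partial_{\Eu^{\star j}}$ satisfies
$\delta_j\kappa=\kappa^j+[\kappa^j,\mu]$. Taking traces, we get
$\delta_j\tr\kappa^\ell=\ell\tr\kappa^{\ell+j-1}$ for $\ell\geq1$. Power sums
generate the symmetric polynomials, so for every symmetric $f$ we have
\[
\delta_j\bigl(f(\kappa)\bigr)=(\xi_jf)(\kappa),\qquad
\text{where }\xi_j=\sum_i\lambda_i^j\frac{\partial}{\partial\lambda_i}.
\]

The vector field $\xi_j$ is symmetric and tangent to
$\lambda_1=\dots=\lambda_m$, so it preserves $\fa_m$. Let $I\subset L[[t]]$ be
the ideal generated by the $f(\kappa)$ with $f\in\fa_m$. It is stable under all
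$\delta_j$, hence under all $\partial/\partial t_i$. By hypothesis, its elements
vanish at $t=0$. So all their Taylor coefficients vanish, and $I=0$.

By \eqref{eq:mult}, the characteristic polynomial $\chi$ of $\kappa$ has a root
of multiplicity at least $m$. Since $\Eu$ generates $\cA_Y$, we have
$\cA_Y\cong\Bbbk_Y[x]/(\chi)$, and this root gives the required block.
\end{proof}

\section{Examples}\label{sec:ex}

Each variety $X$ below is a smooth Fano complete intersection of dimension $n$ in
a projective or weighted projective space. Let $h$ be the hyperplane class and
$q$ the Novikov variable of degree-one curves. When $n$ is odd, the Lefschetz
theorem (see \cite[\S4.2]{Dol} in the weighted case) shows that $1,h,\dots,h^n$
is a basis of the even cohomology, hence of $\Hod(X)$. This holds for every smooth
member of the family.

In this section $\star$ is the small product. As $X$ is Fano, $h^{\star i}$
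equals $h^i$ plus classes of lower degree. So $1,h,\dots,h^{\star n}$ is also a
basis, and a monic relation of degree $n+1$ satisfied by $h$ is the
characteristic polynomial $\chi_X$ of $h\star$ on $\Hod(X)$.

For a smooth complete intersection in projective space of dimension $n\geq3$,
degrees $d_i$ and Fano index $r\geq1$, Givental's mirror theorem
\cite[Corollaries 9.3 and 10.9]{Giv} gives the relation
\begin{equation}\label{eq:giv}
y^{\star(n+1)}=\Bigl(\prod_i d_i^{d_i}\Bigr)\,q\,y^{\star(n+1-r)},\qquad
y=\begin{cases}h&\text{if }r\geq2,\\
h+\bigl(\prod_i d_i!\bigr)q&\text{if }r=1.\end{cases}
\end{equation}
We also recall that, for a smooth hypersurface of dimension $n\geq3$ and degree
$d$ with ambient weights $w_i$, the number $h^{n-1,1}$ is the dimension of the
Jacobian ring in degree $2d-\sum w_i$ \cite[\S4.3]{Dol}.

\begin{example}[The $(2,3)$ threefold]
Let $X\subset\PP^5$ be a smooth complete intersection of type $(2,3)$. Then
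$c_1(TX)=h$, and \eqref{eq:giv} reads $y^{\star4}=108\,q\,y^{\star3}$ with
$y=h+12q$. Thus
\[
\chi_X(x)=(x+12q)^3(x-96q).
\]
\end{example}

\begin{theorem}\label{thm:23}
No smooth complete intersection of type $(2,3)$ in $\PP^5$ is rational.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:lower}, $X$ has a block with $\rho\geq3$. The blocks of $\PP^3$
have $\rho=1$, and $\dim\Hod(Z)\leq2$ when $Z$ is a point or a curve. Apply
Proposition~\ref{prop:rational}.
\end{proof}

\begin{example}[The quartic double fivefold]
Let $X$ be the double cover of $\PP^5$ branched along a smooth quartic. It is a
quartic hypersurface in $\PP(1^6,2)$ that avoids the singular point, and it has
index $4$. Here $2d-\sum w_i=0$, so $h^{4,1}(X)=1$. By the mirror theorem for
such hypersurfaces \cite[Theorem 1.1]{Prz}, the small $J$-function of $X$ is
\[
q^{h/z}\sum_{\ell\geq0}q^\ell\,
\frac{\prod_{k=1}^{4\ell}(4h+kz)}
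{\prod_{k=1}^{\ell}(h+kz)^6\,\prod_{k=1}^{2\ell}(2h+kz)} .
\]
The operator $\theta=zq\,\partial_q$ multiplies the $\ell$-th term by $h+\ell z$.
Comparing consecutive terms and using $h^6=0$, we see that the series is
annihilated by
\[
\theta^6-4q(4\theta+z)(4\theta+3z).
\]
An operator that annihilates the $J$-function gives a relation in small quantum
cohomology on replacing $\theta$ by $h\star$ and $z$ by $0$
\cite[Theorem 10.3.1]{CK}. Thus
\[
\chi_X(x)=x^2(x^4-64q).
\]
\end{example}

\begin{theorem}\label{thm:double}
No smooth quartic double fivefold is rational.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:upper}, all blocks have $\rho\leq2$. Since $h^{4,1}(X)\neq0$,
Theorem~\ref{thm:criterion} applies.
\end{proof}

\begin{example}[The quartic fivefold]
Let $X\subset\PP^6$ be a smooth quartic. Here $2d-\sum w_i=1$, so
$h^{4,1}(X)=7$. The index is $3$, and \eqref{eq:giv} gives
\[
\chi_X(x)=x^3(x^3-256q).
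\]
\end{example}

\begin{theorem}\label{thm:quartic}
No smooth quartic hypersurface in $\PP^6$ is rational.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:upper}, all blocks have $\rho\leq3$. Since $h^{4,1}(X)\neq0$,
Theorem~\ref{thm:criterion} applies.
\end{proof}

\begin{remark}
The same argument covers two more cases. A smooth $(2,3)$ complete intersection
in $\PP^7$ has $h^{4,1}=1$ \cite{IM} and $\chi_X=x^3(x^3-108q)$. So it is not
rational, which recovers the theorem of \cite{CKK}.

A smooth quartic sixfold $X\subset\PP^7$ has $h^{5,1}=1$. If it has no nonzero
primitive Hodge class in $H^6(X,\Q)$, then $\Hod(X)$ is spanned by the powers of
$h$ and $\chi_X=x^3(x^4-256q)$. So $X$ is not rational, by
Theorem~\ref{thm:criterion} with $n=6$. For the very general quartic sixfold,
Ottem \cite{Ott} has proved the stronger property of stable irrationality by a
different method.
\end{remark}

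\end{document}
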